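# Stable Banded Phase of a Lattice Active Nematic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the hydrodynamic equations of apolar active particles that hop along the axes of a square lattice. Simulations of such particles show a banded state over a range of density, although the band solution of the standard active nematic equations is unstable. We show that an exact symmetry of the lattice model removes the part of the curvature current that drives this instability. For the resulting equations we prove that wide bands are linearly and nonlinearly stable in two dimensions. The result holds at every density between the binodals, for every band length, and for all positive transport coefficients that make the equations parabolic. When the missing couplings are restored with weight $\kappa$, long undulations of wide bands become unstable at $\kappa^2=1/2$. We also prove that the activity-induced shift of the onset density lies between $1$ and $9/8$ times its mean field estimate.

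---

*Introduction* :— An active nematic consists of head-tail symmetric particles that align with one another and spend energy to move along their axes [1]. This motion turns gradients of orientational order into a mass current, the curvature current [2]. Near the onset of order it destabilises the homogeneous nematic [3] and produces dense ordered bands in a disordered gas. The band profile and the coexisting densities are known in closed form [4–6].

Ngo *et al.* showed that this band is unstable to long undulations, and found chaos in its place [7]. Cai *et al.* found numerically that it is stable when the perturbations are restricted to one dimension [8]. Bands that are stable in two dimensions have been reported for models with additional fields or couplings, with the help of numerical continuation or simulation [9,10].

Das, Kumar and Mishra simulated an active nematic on a square lattice and observed a banded state below the equilibrium ordering density [11,12]. They estimated its onset by a renormalised mean field (RMF) treatment of the standard equations. That calculation does not address the stability of the band or exclude order at lower density. Moreover, it uses the equations whose band is unstable.

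Here we show that the lattice model calls for different equations, and we prove that these have a stable banded phase. To our knowledge this is the first stability proof for a band of a dry active nematic, even in one dimension. We also bound the onset density from both sides and find the anisotropy at which the undulation instability appears. Spatial anisotropy is already known to change phase coexistence in polar flocks [13]. Our theorems concern the deterministic hydrodynamic equations, and the proofs are given in the Supplemental Material (SM).

*Model* :— In the model of Ref. [11], each site holds at most one particle, with orientation $\theta\in[0,\pi)$. Neighbours align through an energy proportional to $-\cos2(\theta_i-\theta_j)$. A particle hops along $x$ if $\cos2\theta>0$ and along $y$ otherwise.

Let $\rho$ be the density and $\mathbf w=(w_{xx},w_{xy})$ the density-weighted nematic tensor. We consider

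$$
\begin{aligned}
\partial_t\rho&=D_\rho\nabla^2\rho+a_0\,\boldsymbol\Gamma\cdot\mathbf w,\\
\partial_t\mathbf w&=\Big(\frac{\rho}{\rho_{IN}}-1-2\alpha_2|\mathbf w|^2\Big)\mathbf w+\frac\beta2\boldsymbol\Gamma\rho+D_w\nabla^2\mathbf w,
\end{aligned}\tag{1}
$$

with positive coefficients and

$$
\boldsymbol\Gamma=(\partial_x^2-\partial_y^2,\;2\kappa\,\partial_x\partial_y),\qquad 0\le\kappa\le1 .
$$

For $\kappa=1$ these are the rotation invariant equations of Refs. [4,7,11].

The lattice rules are unchanged if every angle is replaced by $\pi-\theta$ *while the particles stay in place*. This operation reverses $w_{xy}$ and leaves $\rho$, $w_{xx}$ and the coordinates fixed. It therefore forbids both terms containing $\kappa$, at any density and temperature. The lattice model has $\kappa=0$.

We rescale the fields by

$$
\rho=\rho_{IN}+\rho_a n,\qquad \mathbf w=\frac{D_\rho\rho_a}{a_0}\,\mathbf q,\qquad \rho_a=\frac{a_0^2}{3\alpha_2\rho_{IN}D_\rho^2},
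$$

and define $b=a_0\beta/(2D_\rho^2)$, $d=D_w/D_\rho$ and $g=d-b$. The equations are parabolic exactly when $g>0$, so we assume $0<b<d$ throughout. With length unit $\ell=(3gD_\rho\rho_{IN}/\rho_a)^{1/2}$ and time unit $\ell^2/D_\rho$, they become

$$
\begin{aligned}
\partial_tn&=\nabla^2n+\boldsymbol\Gamma\cdot\mathbf q,\\
\partial_t\mathbf q&=g\,(3n-2|\mathbf q|^2)\,\mathbf q+b\,\boldsymbol\Gamma n+d\,\nabla^2\mathbf q .
\end{aligned}\tag{2}
$$

We use a periodic box of size $L\times L_y$. An overbar denotes a spatial average, and $\bar n$ is conserved.

*Phase diagram* :— At low density the isotropic state attracts every initial condition.

**Theorem 1.** *Let $0\le\kappa\le1$. In any box, every solution of Eq. (2) with $H^1$ initial data exists for all time. If $\bar n<-3/8$, it converges exponentially in $L^2$ to the state $n=\bar n$, $\mathbf q=0$.*

At higher density there are stationary solutions of the form

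$$
n=z(x)-\frac m3,\qquad \mathbf q=(-z(x),0),\qquad z''=mz-3z^2+2z^3,\tag{3}
$$

where $m$ is a constant. We call such a solution a *band* if $z$ is positive, periodic and nonconstant. The profile does not depend on $\kappa$, $b$ or $d$. The director lies along the band, as in Refs. [4,6], rather than across it as described in Ref. [11].

For $m=1$, Eq. (3) has the front solution $z=1/(1+e^{-x})$. It joins the known binodals $n=-1/3$ and $n=2/3$ [4]. For each $\bar n$ strictly between them and each large $L$, there is a band of period $L$ and mean density $\bar n$ made of two such fronts (SM section III). We call it the *wide band*. Its ordered part fills a fraction of the box that tends to $\phi=\bar n+1/3$.

Our main result is that this state is stable on the lattice.

**Theorem 2.** *Let $\kappa=0$ and $-1/3<\bar n<2/3$. There is an $L_0$, depending only on $\bar n$, such that the wide band has the following properties for all $L\ge L_0$, all $L_y$ and all $0<b<d$.*

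*(a) Translation gives an algebraically simple eigenvalue $\lambda=0$. Every other mass-preserving linear mode, proportional to $e^{\lambda t+iky}$, satisfies*

$$
\operatorname{Re}\lambda<-\gamma k^2,\qquad \gamma=\min\Big\{\frac1{100},\frac{g}{1+2b}\Big\}.\tag{4}
$$

*(b) Every solution with mean density $\bar n$ that starts sufficiently close to the band in $H^1$ stays close to it and converges exponentially to a translate of it.*

The constant $\gamma$ is independent of the box, while the neighbourhood and rate in (b) may depend on it. Modes with $k=0$ do not involve $\kappa$. Part (a) therefore also proves, for wide bands of the standard equations, the one-dimensional stability observed in Refs. [7,8].

Define the onset density $\rho_c$ as the infimum of the mean densities at which some solution, in some box, fails to become homogeneous and isotropic. Theorem 1 and the existence of wide bands give

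$$
\rho_{IN}-\tfrac38\rho_a\;\le\;\rho_c\;\le\;\rho_{IN}-\tfrac13\rho_a .\tag{5}
$$

The upper bound is the RMF value of Ref. [11]. No two-dimensional pattern, stationary or chaotic, can increase that shift by more than a factor $9/8$.

The isotropic state is linearly stable for $\bar n<0$ (SM section II). The lattice equations are thus bistable for $-1/3<\bar n<0$, as expected at a first order transition. The RMF jump corresponds to the order $z=1$ inside the band. The mean order $\bar z$ follows the lever rule $\bar z\to\phi$.

*Stability of the band* :— Write $(\delta n,\delta q_1,\delta q_2)=(r,-s,-ip)\,e^{\lambda t+iky}$ and $h=r-s$. Linearising Eq. (2) about a band gives

$$
\lambda r=h''-k^2(r+s)+2\kappa k\,p',\tag{6}
$$

$$
\lambda s=g\,(3zh-As)-bh''-k^2(br+ds),\tag{7}
$$

$$
\lambda p=-gBp+bp''-dk^2p-2\kappa bk\,r'.\tag{8}
$$

Here $A=-\partial_x^2+V$ with $V=m-6z+6z^2$, and $B=-\partial_x^2+z''/z$. Note that $Az'=0$ and $Bz=0$.

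The difficulty is the factor $z$ in the coupling $3zh$, which varies from $0$ to $1$ across a front. It prevents a direct use of the comparison principles for equilibrium phase-field models [14]. Stability proofs for layers in mass-conserving reaction-diffusion systems use a singular limit of the diffusivities [15], whereas $d$ is arbitrary here.

In SM section IV we combine Eqs. (6) and (7) into one complex identity. If Eq. (4) fails, the terms containing $b$ and $d$ lie in a fixed quadrant and can be discarded. The remaining coupling is odd about the centre of the front. It is controlled by the Poincaré inequality for Legendre polynomials in the variable $z$.

*Long undulations* :— The role of the lattice can be seen in the mode that bends the band.

**Theorem 3.** *Let $0\le\kappa\le1$. For any band put $K=\overline{z'^2}$ and $J=\frac{3g}2\,\overline{z^2(z-\bar z)}$, which are both positive. The translation mode continues to an eigenvalue $\lambda=\Lambda k^2+O(k^4)$, where*

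$$
\Lambda=\frac{(4\kappa^2-2)(J+bK)-(b+d)K}{J+(1+b)K}.\tag{9}
$$

*Every band has $\Lambda<0$ if $\kappa^2\le1/2$, and $\Lambda>0$ if $\kappa=1$. For wide bands, $\Lambda=4\kappa^2-2+O(1/L)$.*

The proof, in SM section V, uses the long-wave expansion of Ref. [7]. The case $\kappa=1$ is the instability found there, extended to all periodic bands and all coefficients.

For a wide band the growth rate is $(4\kappa^2-2)D_\rho k^2$ in physical units. The negative term comes from diffusion along the band, which flattens a bulge. The positive term arises because the director turns with the interface, and the resulting $w_{xy}$ drives particles into the bulge. The lattice symmetry removes this feedback.

*Summary* :— The hydrodynamic equations with the symmetry of the square-lattice active nematic have a stable banded phase throughout the interval $\rho_{IN}-\rho_a/3<\bar\rho<\rho_{IN}+2\rho_a/3$. Below $\rho_{IN}-3\rho_a/8$ all order decays. Within the dilute closure of SM section I, allowing transverse hops narrows the banded interval but does not remove it. This addresses a question raised in Ref. [11].

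We have not treated noise, or the saturation near close packing where the mixed state of Ref. [11] appears. For $0<\kappa^2\le1/2$ we have proved that the long undulation mode decays, and stability at all wave numbers remains open.

---

# Supplemental Material

## I. Transport coefficients in the dilute limit

This section uses the usual moment closure [4] to place the hopping rule in the range $0<b<d$. The theorems do not depend on it.

Let a particle choose its preferred axis with probability $(1+\varepsilon)/2$, where $0<\varepsilon\le1$. The model of Ref. [11] has $\varepsilon=1$. Neglecting exclusion, hopping contributes

$$
D\big[\nabla^2+\varepsilon\,\mathrm{sgn}(\cos2\theta)\,(\partial_x^2-\partial_y^2)\big]F
$$

to the time derivative of the one-particle density $F$. Insert $F=(\rho+4w_{xx}\cos2\theta+4w_{xy}\sin2\theta)/\pi$ and take moments. This gives the gradient terms of Eq. (1) with

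$$
\kappa=0,\qquad D_\rho=D_w=D,\qquad a_0=\frac{8\varepsilon D}\pi,\qquad \beta=\frac{2\varepsilon D}\pi .
$$

Hence $d=1$, $b=8\varepsilon^2/\pi^2<1$ and $\rho_a\propto\varepsilon^2$.

## II. Global stability of the isotropic state

In this section $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2$ of the box. Put $f=n-\bar n$, and define the mean-zero function $T\mathbf q$ by $\boldsymbol\Gamma\cdot\mathbf q=\nabla^2T\mathbf q$. For a wave vector at angle $\vartheta$, the symbol of $T$ is $(\cos2\vartheta,\kappa\sin2\vartheta)$. Thus $\|T\|\le1$.

The diffusion operator in Eq. (2) is symmetric for the norm $(b\|f\|^2+\|\mathbf q\|^2)^{1/2}$. Its dissipation is

$$
\mathcal D=b\|\nabla f\|^2+2b\langle\nabla f,\nabla T\mathbf q\rangle+d\|\nabla\mathbf q\|^2
\ge b\big(\|\nabla f\|-\|\nabla\mathbf q\|\big)^2+g\|\nabla\mathbf q\|^2 .
$$

It therefore generates an analytic semigroup. The nonlinearity is a polynomial map from $H^1$ to $L^2$, so a solution exists as long as its $H^1$ norm stays bounded.

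Let $N=\langle f,(-\nabla^2)^{-1}f\rangle$. The density equation gives

$$
\tfrac12\dot N=-\|f\|^2-\langle f,T\mathbf q\rangle\le-\|f\|^2+\|f\|\,\|\mathbf q\| .
$$

The two equations together give

$$
\tfrac12\frac{d}{dt}\big(b\|f\|^2+\|\mathbf q\|^2\big)=-\mathcal D+3g\bar n\|\mathbf q\|^2+g\int\big(3f|\mathbf q|^2-2|\mathbf q|^4\big).
$$

The integral is absent in the linearised problem, which shows linear stability for $\bar n<0$. In the full problem its integrand is at most $9f^2/8$. Hence $E=\frac{9g}4N+b\|f\|^2+\|\mathbf q\|^2$ satisfies

$$
\tfrac12\dot E\le-\mathcal D-\frac{9g}8\big(\|f\|-\|\mathbf q\|\big)^2+3g\Big(\bar n+\frac38\Big)\|\mathbf q\|^2 .\tag{S1}
$$

For any $\bar n$, this bounds the solution in $L^\infty_tL^2\cap L^2_tH^1$ on finite time intervals. Ladyzhenskaya's inequality $\|v\|_{L^4}^4\le C\|v\|^2\|v\|_{H^1}^2$ then bounds $n\mathbf q$ in $L^2_tL^2$.

Now test Eq. (2) with $-\nabla^2(bf,\mathbf q)$. The cubic term is dissipative, because $\nabla\mathbf q:\nabla(|\mathbf q|^2\mathbf q)\ge0$. Young's inequality gives

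$$
\frac d{dt}\big(b\|\nabla f\|^2+\|\nabla\mathbf q\|^2\big)\le C\|n\mathbf q\|^2,
$$

so the solution is global.

For $\bar n<-3/8$, the last two terms of Eq. (S1) form a negative definite quadratic form in $(\|f\|,\|\mathbf q\|)$. Since $N\le C\|f\|^2$ in a given box, $E$ decays exponentially. This proves Theorem 1. ∎

## III. The wide band

Fix $\phi=\bar n+1/3\in(0,1)$. In this section and the next, $o(1)$ refers to $L\to\infty$, and all error bounds depend only on $\phi$ and $L$.

**Construction.** Let $\delta_i=e^{-X_i}$ for $i=1,2$, where $(X_1,X_2)$ lies within distance $\sqrt L$ of the point $X^0=\frac L2(1-\phi,\phi)$. Then $\delta=\max(\delta_1,\delta_2)$ is exponentially small in $L$. Let $c=O(\delta^2)$ be the small positive root of

$$
c(1-c)=(1-c)\delta_1^2+c\,\delta_2^2 .
$$

This choice removes the linear term from the polynomial

$$
P(z)=\big[(z-c)^2-\delta_1^2\big]\big[(1-c-z)^2-\delta_2^2\big]=z^4-2z^3+mz^2+P(0),
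$$

where $m=1+O(\delta^2)$.

The equation $z'^2=P(z)$ then defines an even periodic solution of Eq. (3). On a half period $I=[0,|I|]$ it increases from $z_-=c+\delta_1>0$ to $z_+=1-c-\delta_2$.

For $z\le1/2$ the second factor of $P$ is $1+O(z+\delta^2)$ and is bounded away from zero. Therefore

$$
\int_{z_-}^{1/2}\frac{dz}{\sqrt P}=X_1+O(1),\qquad \int_{z_-}^{1/2}\frac{z\,dz}{\sqrt P}=O(1).
$$

The same estimates hold on $[1/2,z_+]$, with $X_2$ in place of $X_1$ and $1-z$ in the second numerator. With $M=\int_I(n+\frac13)\,dx$ we obtain

$$
(|I|-M,\;M)=(X_1,X_2)+O(1).
$$

The left side is continuous in $(X_1,X_2)$. By Brouwer's fixed point theorem it equals $X^0$ for some $(X_1,X_2)=X^0+O(1)$. That solution has period $L$ and mean density $\bar n$, and we take it as the wide band.

**Properties of the profile.** From now on $\langle f_1,f_2\rangle=\int_If_1f_2^*\,dx$, with norm $\|\cdot\|$. At the ends of $I$ we have $z'=0$ and $z''=P'/2=O(\delta)$. On $I$ the factorisation of $P$ gives

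$$
z'\ge(z-z_-)(z_+-z),\qquad z'=z(1-z)+o(1)\ \text{ uniformly}.\tag{S2}
$$

Define

$$
z_c=\frac{z_++z_-}2,\qquad u=\frac z{z_c}-1,\qquad \Phi=\frac{(z-z_-)(z-z_+)}{2z_c}.
$$

Then $\Phi'=uz'$, and $\Phi$ vanishes at both ends of $I$. Uniformly on $I$,

$$
u=2z-1+o(1),\qquad V=u^2-2z'+o(1),\qquad u^2+4z'=1+o(1).\tag{S3}
$$

Changing the integration variable to $z$ gives

$$
\|z'\|^2\to\tfrac16,\qquad \|uz'\|^2\to\tfrac1{30},\qquad \|z''\|^2=-\int_IVz'^2dx\to\tfrac1{30},\tag{S4}
$$

$$
\langle z',uz'\rangle=-\langle z'',\Phi\rangle\to0,\qquad \|\Phi\|^2\le\tfrac16+o(1).\tag{S5}
$$

The last bound uses $|\Phi|\le z'/(2z_c)$, which follows from Eq. (S2).

Let $a[\sigma]=\|\sigma'\|^2+\int_IV|\sigma|^2dx$ be the quadratic form of $A$.

**Lemma.** *For large $L$, every $\sigma\in H^1(I)$ with $\langle\sigma,z'\rangle=0$ satisfies*

$$
\|u\sigma\|^2\le(1+o(1))\,a[\sigma],\qquad \|\sigma\|_{H^1}^2\le C\,a[\sigma].\tag{S6}
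$$

*Proof.* Regard $\sigma$ as a function of $z\in[z_-,z_+]$, so that $\int\sigma\,dz=0$. Expand it in the Legendre polynomials of this interval. They are the eigenfunctions of $-\partial_z(z-z_-)(z_+-z)\partial_z$, with eigenvalues $j(j+1)$.

Write $\sigma=\sigma_1+\sigma_2$, where $\sigma_1\propto u$ has degree one and $\sigma_2$ contains the higher degrees. By Eq. (S2),

$$
\|\sigma'\|^2=\int z'\,|\partial_z\sigma|^2dz\ge2\int|\sigma_1|^2dz+6\int|\sigma_2|^2dz .
$$

Hence

$$
G:=\|\sigma'\|^2-2\int|\sigma|^2dz\ge4\int|\sigma_2|^2dz\ge0 .
$$

The Cauchy–Schwarz inequality and $\int u^2dz\to1/3$ give

$$
\int|\sigma_1|^2dz=\frac{|\langle u\sigma,z'\rangle|^2}{\int u^2dz}\le\big(\tfrac12+o(1)\big)\|u\sigma\|^2 .
$$

By the last relation in Eq. (S3),

$$
(1+o(1))\|\sigma\|^2=\|u\sigma\|^2+4\int|\sigma|^2dz\le(3+o(1))\|u\sigma\|^2+G .
$$

The middle relation in Eq. (S3) now gives

$$
a[\sigma]=G+\|u\sigma\|^2+o(1)\|\sigma\|^2=(1+o(1))\big(G+\|u\sigma\|^2\big).
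$$

This proves the first bound, and also $\|\sigma\|^2\le Ca[\sigma]$. The second bound follows because $V$ is bounded. ∎

## IV. Stability of the wide band

Let $\kappa=0$. The equations commute with $x\to-x$, so we treat even and odd perturbations separately. On $I$ they satisfy Neumann and Dirichlet conditions respectively.

Equation (8) decouples, is self-adjoint, and gives

$$
(\lambda+dk^2)\|p\|^2=-g\|z\,(p/z)'\|^2-b\|p'\|^2 .
$$

The right side is negative for $p\ne0$, since $z$ is not constant. As $d>\gamma$, these modes obey Eq. (4).

Now suppose that $(r,s)$ solves Eqs. (6) and (7) with $\operatorname{Re}\lambda\ge-\gamma k^2$. By complex conjugation we may take $\operatorname{Im}\lambda\ge0$. In Steps 1–3 we assume $(\lambda,k)\ne(0,0)$ and show that $r=s=0$.

**Step 1: an identity.** Put

$$
\nu=\lambda+2k^2,\qquad \omega=1-\frac{k^2}\nu .
$$

Then $\nu\ne0$, $0\le\arg\nu\le\pi/2$ and $\operatorname{Re}\nu\ge1.99k^2$. It follows that $\omega$ lies in the closed disc with diameter $[\omega_0,1]$, where $\omega_0=0.497$.

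Equation (6) can be written as

$$
s=-\omega h+\frac{h''}\nu,\tag{S7}
$$

so that $\langle s,h\rangle=-\omega\|h\|^2-\|h'\|^2/\nu$.

Pair Eq. (6) with $br$ and Eq. (7) with $s$, add the results, and take the complex conjugate. This gives $3\langle s,zh\rangle=a[s]+R$, where

$$
gR=\lambda^*\big(b\|r\|^2+\|s\|^2\big)+b\|h'\|^2+k^2\big(b\|r+s\|^2+g\|s\|^2\big).
$$

We have $\operatorname{Im}R\le0$. The choice of $\gamma$ also gives $\operatorname{Re}R\ge0$, because

$$
b\|r\|^2+\|s\|^2\le2b\|r+s\|^2+(1+2b)\|s\|^2 .
$$

With $\tau=1/(3z_c)=\frac23+o(1)$, the two pairings combine to

$$
\omega\|h\|^2+\frac{\|h'\|^2}\nu+\tau a[s]+\tau R=\langle s,uh\rangle .\tag{S8}
$$

**Step 2: displacement of the front.** Write $s=\zeta z'+\sigma$ with $\langle\sigma,z'\rangle=0$, and set

$$
H=\|h\|,\qquad \Sigma=a[\sigma]^{1/2},\qquad Y=\frac{\|h'\|^2}{|\nu|}.
$$

Pairing Eq. (S7) with $z'$ gives

$$
\zeta\|z'\|^2=-\omega\langle h,z'\rangle-\frac{\langle h',z''\rangle}\nu .
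$$

Since $\langle uz',h\rangle=-\langle\Phi,h'\rangle$, we obtain

$$
\zeta\langle uz',h\rangle=\frac{-\omega\langle h,z'\rangle\langle uz',h\rangle+\nu^{-1}\langle h',z''\rangle\langle\Phi,h'\rangle}{\|z'\|^2}.
$$

We apply Buzano's inequality [16] to both products. It states that

$$
|\langle v,f_1\rangle\langle f_2,v\rangle|\le\tfrac12\big(\|f_1\|\|f_2\|+|\langle f_1,f_2\rangle|\big)\|v\|^2,
$$

and holds because reflection in the line spanned by $v$ is an isometry. By Eqs. (S4) and (S5), after division by $\|z'\|^2$ both constants are at most

$$
6\cdot\tfrac12\cdot\tfrac1{\sqrt{180}}+o(1)=\tfrac1{\sqrt{20}}+o(1).
$$

For large $L$ this is below $\eta=0.23$. Using the Lemma for the contribution of $\sigma$, we find

$$
|\langle s,uh\rangle|\le(1+o(1))H\Sigma+\eta\big(|\omega|H^2+Y\big).\tag{S9}
$$

Next, $Az'=0$ implies

$$
a[s]=\Sigma^2+2\operatorname{Re}\big(\zeta\,[z''\sigma^*]_0^{L/2}\big).
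$$

The boundary term vanishes in the Dirichlet case. In the Neumann case, integrating Eq. (S7) gives $\int_Is=-\omega\int_Ih$, and hence

$$
|\zeta|\,(z_+-z_-)\le\sqrt L\,\big(H+\|\sigma\|\big).\tag{S10}
$$

At the ends of $I$ we have $z''=O(\delta)$, and $|\sigma|\le C\Sigma$ by Eq. (S6). Since $\delta\sqrt L\to0$, in both cases

$$
a[s]=\Sigma^2+o(1)\,(H^2+\Sigma^2).\tag{S11}
$$

**Step 3: choice of a phase.** Multiply Eq. (S8) by $e^{i\psi}$, with $0\le\psi\le\pi/2$, and take the real part. The term containing $R$ is nonnegative. Equations (S9) and (S11) give

$$
\begin{aligned}
&\big[\operatorname{Re}(e^{i\psi}\omega)-\eta|\omega|\big]H^2-H\Sigma+\tfrac23\cos\psi\;\Sigma^2\\
&\qquad+\big[\cos(\psi-\arg\nu)-\eta\big]Y\;\le\;o(1)\,(H^2+\Sigma^2).
\end{aligned}\tag{S12}
$$

The $o(1)$ is independent of $\lambda$, $k$, $b$ and $d$.

*Case $\operatorname{Re}\nu\ge|\nu|/4$.* Take $\psi=0$. The coefficient of $Y$ is at least $\frac14-\eta>0$. In the disc containing $\omega$ we have $|\omega|\ge\omega_0$ and

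$$
\operatorname{Re}\omega-\eta|\omega|\ge\frac{|\omega|^2+\omega_0}{1+\omega_0}-\eta|\omega|\ge(1-\eta)\,\omega_0>0.38 .
$$

Here we used that the middle expression increases with $|\omega|$ for $|\omega|\ge\omega_0$. The form $0.38H^2-H\Sigma+\frac23\Sigma^2$ is positive definite, since $4\cdot0.38\cdot\frac23>1$.

*Case $\operatorname{Re}\nu<|\nu|/4$.* Take $\psi=\pi/6$. The coefficient of $Y$ is at least $\frac12-\eta>0$. Now $|\omega|\le1$ and $|\omega-1|=k^2/|\nu|<0.126$. The coefficient of $H^2$ therefore exceeds $0.866-0.126-0.23=0.51$, and that of $\Sigma^2$ exceeds $0.57$. The form is again positive definite, since $4\cdot0.51\cdot0.57>1$.

For $L\ge L_0(\bar n)$, Eq. (S12) thus forces $h=0$. Equation (S7) then gives $s=0$, and so $r=0$.

**Step 4: the zero eigenvalue.** Let $\lambda=k=0$. Equation (6) shows that $h$ is constant.

In the Neumann case, the mass constraint gives $\int_Is=-\int_Ih$. Hence $\langle s,h\rangle=-H^2$, while $\langle uz',h\rangle=0$. Equations (S8)–(S12) therefore hold with $\omega=1$, $R=0$ and the terms containing $h'$ omitted. Taking $\psi=0$ gives $h=\sigma=0$, and Eq. (S10) gives $\zeta=0$.

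In the Dirichlet case, $h=0$ and $As=0$. Since $s(0)=0$, uniqueness for this ordinary differential equation gives $s\propto z'$. This is the translation mode $r=s=z'$. A generalised eigenvector would satisfy

$$
z'=h'',\qquad z'=g(3zh-As)-bh'' .
$$

The first equation and the boundary conditions give $h'=z-\bar z$. Multiplying the second by $z'$ and averaging yields

$$
(1+b)K=3g\,\overline{zz'h}=-J .
$$

This is impossible, because $K>0$ and $J=\frac{3g}2\overline{(z+\bar z)(z-\bar z)^2}>0$. The zero eigenvalue is therefore algebraically simple, which completes part (a).

**Step 5: nonlinear stability.** We use the principle of linearised stability for a curve of equilibria of a semilinear parabolic equation [17]. It requires that zero be an algebraically simple eigenvalue of the linearisation, with eigenvector tangent to the curve. It also requires that the rest of the spectrum lie in $\operatorname{Re}\lambda\le-\lambda_0$ for some $\lambda_0>0$. The conclusion is that nearby solutions stay close and converge exponentially to a point of the curve.

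Fix the box and the mean density. By section II, the nonlinearity is smooth from $H^1$ to $L^2$, and the linearisation is sectorial with compact resolvent. Only finitely many eigenvalues lie to the right of any vertical line, so part (a) provides $\lambda_0$. The translates of the band form the required curve. This proves part (b). ∎

## V. Growth rate of long undulations

Take any band, with the origin at a minimum of $z$, and work over its minimal period. Setting $p=2\kappa kv$, we obtain solutions of Eqs. (6)–(8) from Eq. (7) together with

$$
\lambda r=h''-k^2(r+s)+4\kappa^2k^2v',\qquad \lambda v=-gBv+bv''-dk^2v-br' .
$$

We take $r$ and $s$ odd and $v$ even.

At $k=0$ this system is triangular, and $-gB+b\partial_x^2$ is negative definite. The Dirichlet argument of Step 4 applies to every band. Thus zero is an algebraically simple eigenvalue, with eigenvector $(r,s,v)=(z',z',z)$.

The operator is affine in $k^2$, and the terms containing $k^2$ are of lower order. By analytic perturbation theory [18], the eigenvalue and eigenvector are analytic in $k^2$. Write

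$$
\lambda=\Lambda k^2+O(k^4),\qquad h=k^2h_1+O(k^4),\qquad s=z'+k^2s_1+O(k^4).
$$

With $\mu=\Lambda+2-4\kappa^2$, the density equation at order $k^2$ is $h_1''=\mu z'$. Periodicity gives $h_1'=\mu(z-\bar z)$. At the same order, Eq. (7) is

$$
\Lambda z'=g(3zh_1-As_1)-b\mu z'-(b+d)z' .
$$

Multiplying by $z'$ and averaging gives

$$
\Lambda K=-\mu\,(J+bK)-(b+d)K,
$$

which is Eq. (9). Its numerator is negative for $\kappa^2\le1/2$.

For $\kappa=1$ the numerator is $2J-gK$. Multiply the profile equation in Eq. (3) by $z$ and by $1/z$, and average:

$$
K=-m\overline{z^2}+3\overline{z^3}-2\overline{z^4},\qquad \overline{(z'/z)^2}=m-3\bar z+2\overline{z^2}.
$$

Eliminating $m$, we find

$$
\frac{2J-gK}g=\overline{z^2}\;\overline{(z'/z)^2}+2\Big(\overline{z^4}-\big(\overline{z^2}\big)^2\Big)>0 .
$$

For the wide band, the estimates of section III give $K=O(1/L)$ and $\overline{z^j}=\phi+O(1/L)$ for $j=1,2,3$. Hence $J=\frac{3g}2\phi(1-\phi)+O(1/L)$, and $\Lambda=4\kappa^2-2+O(1/L)$ at fixed $b$ and $d$. This proves Theorem 3. ∎
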